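\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Purely non-free actions of maximal order]{Purely non-free actions of maximal order on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu(g)$ be the largest order of a group of automorphisms of a compact Riemann surface of genus $g\geq 2$ in which every element has a fixed point. We determine $\mu(g)$ for every $g$. It equals $8g$ when $g$ is even, and is attained within four explicit families of groups when $g$ is odd. In particular $4g+2\leq\mu(g)\leq 8g$, which disproves a conjecture of Bagi\'nski, Gromadzki and Hidalgo.
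\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of conformal automorphisms of a compact Riemann surface $X$ of genus $g\geq 2$. The maximal order problem asks for the largest possible value of $|G|$ in each genus. With no restriction on the action, this value lies between the Accola--Maclachlan bound $8g+8$ \cite{Acc,Mac} and the Hurwitz bound $84(g-1)$, and no formula for it is known.

The action is called {\it purely non-free} if every element of $G$ fixes a point of $X$. Such actions were introduced by Gilman in her work on adapted homology bases, and every finite group admits one \cite{BGH17}; see also \cite{HL}. Denote by $\mu(g)$ the largest order of a purely non-free action in genus $g$.

The problem of determining $\mu$ was taken up by Bagi\'nski, Gromadzki and Hidalgo \cite{BGH}. For even $g$ they showed that $\mu(g)\geq 8g$, with equality for infinitely many $g$. For odd $g$ they showed that $\mu(g)\geq 4g$, and conjectured that equality holds infinitely often \cite[Conj.\ 4.10]{BGH}. They did not determine $\mu$ in the remaining even genera, or in odd genus.

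In this note we solve the problem in all genera.

\begin{theorem}\label{main}
If $g\geq 2$ is even, then $\mu(g)=8g$. If $g\geq 3$ is odd, then $\mu(g)$ is the largest of those of the following numbers that apply to $g$:
\begin{itemize}
\item[(a)] $4g+2g/d$, where $d$ is the least positive divisor of $g$ with $\gcd(2d+1,g)=1$;
\item[(b)] $6g+3$, if every prime divisor of $2g+1$ is congruent to $1$ modulo $3$;
\item[(c)] $q(q-1)$, if $4g=(q-1)(q-4)$ for a power $q$ of $2$;
\item[(d)] $q(q^2-1)$, if $4g=(q^2-1)(q-4)$ for a power $q$ of $2$.
\end{itemize}
\end{theorem}

Item (a) always applies, since $g$ itself satisfies the condition on $d$. The four values are attained by groups $D_n\times C_k$, $C_n\rtimes C_3$, $\AGL_1(q)$ and $\SL_2(q)$, respectively. It follows that $4g+2\leq\mu(g)\leq 8g$, and that $\mu(g)=8g$ exactly when $g$ is even or $g\in\{7,63\}$. The failure of the conjecture is already visible from Wiman's cyclic action of order $4g+2$, so the substance of the theorem is the upper bound. The theorem also corrects two other assertions in \cite{BGH}, see Remark \ref{rem}.

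For the upper bound we may assume $|G|>4g+2$. Propositions \ref{prop:four}--\ref{prop:noncyclic} then reduce the problem to:
\begin{itemize}
\item[1)] actions with three branch points;
\item[2)] solvable groups $G$;
\item[3)] groups with $G/G'$ cyclic.
\end{itemize}
The remaining groups are found in Propositions \ref{prop:nilp} and \ref{prop:nonnilp} by descending a chief series. The fixed vectors of an element on a chief factor force a ramification index to grow, and the Riemann--Hurwitz formula leaves little room for such growth.

The classification of finite simple groups enters through Lemma \ref{lem:simple}. Excluding simple quotients by their element orders is an idea used in \cite[\S 3]{BGH} for ramification of type $(2,3,n)$. Our proof does not rely on the results of that paper.

\section{Preliminaries}

{\it Notation.} We write $C_n$ for the cyclic group of order $n$, $D_n$ for the dihedral group of order $2n$, and $|x|$ for the order of an element $x$. The derived subgroup of $G$ is $G'$, and $O^2(G)$ is the smallest normal subgroup with quotient a $2$-group. An elementary abelian group is viewed as a vector space, and its subgroups of prime order are called {\it lines}. Fixed vectors are understood to be nonzero.

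\noindent{\it Systems.} A {\it system} for $G$ is a tuple $(x_1,\ldots,x_r)$ that generates $G$ and has product $1$. Its entries are its {\it members}, and the list of their orders $m_i$ is its {\it type}. The system is {\it full} if every element of $G$ is conjugate to a power of a member.

By Riemann's existence theorem, actions of $G$ with quotient $\mathbb P^1$ correspond to systems, and the genus is given by the Riemann--Hurwitz formula
\begin{equation}\label{RH}
2g-2=|G|\Big(r-2-\sum_{i=1}^r\frac1{m_i}\Big).
\end{equation}
The nontrivial point stabilizers are the conjugates of the groups $\gen{x_i}$. Hence the action is purely non-free if and only if the system is full.

If $|G|>4g-4$, then the Riemann--Hurwitz formula forces $X/G\cong\mathbb P^1$. Moreover, either the type is $(2,2,2,n)$ with $n\geq 3$, or it is $(2,2,3,m)$ with $3\leq m\leq 5$, or $r=3$ and
\begin{equation}\label{star}\tag{$*$}
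\frac1{m_1}+\frac1{m_2}+\frac1{m_3}>\frac12.
\end{equation}
A full system of length $3$ satisfying \eqref{star} is called {\it admissible}. Here we allow trivial members and genus $0$ or $1$, so that the image of an admissible system in any quotient is admissible. Any two of its members generate $G$, and some member has order at most $5$.

\noindent{\it Layers.} A {\it layer} of $G$ is an abelian chief factor $U$. When studying a layer we replace $G$ by the quotient in which $U$ is a minimal normal subgroup. We then denote by $\ell$ the exponent of $U$ and by a bar the image in $\bar G=G/U$, and say that $U$ lies {\it below} $\bar G$. A member $w$ {\it meets} $U$ if $\gen w\cap U\neq 1$. In this case $|w|=\ell|\bar w|$, and $w$ centralizes the line $\gen w\cap U$.

\noindent{\it Preliminary lemmas.}

\begin{lemma}\label{lem:layer}
Let $U$ be a layer of a group with a full system, and let $h\in\bar G$ have order $m$.
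\begin{enumerate}
\item Every line of $U$ is conjugate to $\gen w\cap U$ for a member $w$. In particular, some member meets $U$.
\item Suppose that $\ell\nmid m$ and $h$ fixes a vector, or that $U$ has a nonzero free $\gen h$-summand. Then $h$ is conjugate into $\gen{\bar w}$ for a member $w$ that meets $U$.
\item If $U$ is free over $\gen h$, then the $m$th powers of the elements over $h$ are exactly the elements of $C_U(h)$.
\item If a Frobenius group $F\rtimes E$ acts linearly on $U$ and $\ell\nmid|F|$, then the summand $[U,F]$ is free over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from fullness, and (4) is \cite[Thm.\ 15.16]{Isa}. For a lift $\tilde h$ of $h$ we have $(\tilde hu)^m=\tilde h^m\nu(u)$, where $\nu=1+h+\dots+h^{m-1}$. In (2) we have $\nu\neq 0$, so some element over $h$ has a nontrivial $m$th power. This element is conjugate to a power of a member, which therefore meets $U$. In (3) we have $\nu(U)=C_U(h)\ni\tilde h^m$.
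\end{proof}

The next lemma is due to Taussky and Suzuki, see \cite[III.11.9, III.14.23]{Hup}.

\begin{lemma}\label{lem:2grp}
Let $P$ be a nonabelian $2$-group such that $|P:P'|=4$, or such that some element has a centralizer of order $4$. Then $P$ is dihedral, semidihedral or generalized quaternion. Among these groups only $Q_8$ has an automorphism of order $3$.
\end{lemma}

\begin{lemma}\label{lem:simple}
Let $m\leq 5$ be a prime power and $N\neq1$ a direct product of nonabelian simple groups. Let $c(N)$ be the number of $\Aut(N)$-orbits of maximal cyclic subgroups of $N$ whose order does not divide $m$. Then $c(N)\geq 2$, and $c(N)\geq 3$ unless $N\cong\PSL_2(q)$.
\end{lemma}
\begin{proof}
First let $N$ be simple. The maximal cyclic subgroups of $\PSL_2(q)$, $q=p^f$, have the three pairwise coprime orders $p$ and $(q\pm1)/\gcd(2,q-1)$, so $c(N)\geq 2$.

The groups $A_7$ and $\PSL_3(4)$, the Tits group and the sporadic groups have at least four element orders that are maximal under divisibility \cite{Atlas}. The same holds for the Suzuki groups, with the orders $4$, $q-1$ and $q\pm\sqrt{2q}+1$. At most one of these orders divides $m$.

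For $A_n$ with $n\geq 8$, take the cycle types $(n-1,1)$, $(n-2,2)$, $(n-3,3)$ if $n$ is even, and $(n)$, $(n-3,2,1)$, $(n-4,3,1)$ if $n$ is odd. All have order greater than $5$. A permutation with cycles of distinct lengths has the same orbits as each of its roots, so $c(N)\geq 3$.

Let $N$ be any other group of Lie type over $\mathbb F_q$, of characteristic $p$. We regard $\PSp_4(3)$ as $\PSU_4(2)$, and $G_2(2)'$ as $\PSU_3(3)$. Then $N$ has an element $v$ whose order is divisible by $p$ and by another prime. For $\PSL_3(q)$ and $\PSU_3(q)$ it is found in the centralizer of a transvection, for ${}^2G_2(q)$ in that of an involution, and otherwise in a central product of two subgroups of rank one. Let $u$ be a regular unipotent element. Its centralizer in $N$ is a $p$-group \cite[\S5.1]{Car}, and its order is at least the Coxeter number \cite{Tes}.

Suppose that the Coxeter number is at least $6$. Let $e\geq 6$ be maximal such that the $e$th cyclotomic polynomial divides the order polynomial of $N$. If $(q,e)\neq(2,6)$, let $r\geq 7$ be a Zsigmondy prime divisor of $q^e-1$. It divides $|N|$ but not the order of any proper parabolic subgroup. By the Borel--Tits theorem, an element $s$ of order $r$ has a centralizer of order prime to $p$. In the remaining groups $\SL_6(2)$, $\Sp_6(2)$ and $\Omega_8^+(2)$, the same holds for $r=31$, $7$ and $7$. The elements $u,s,v$ have orders greater than $5$. Maximal cyclic subgroups containing them are a $p$-group, a $p'$-group and neither, so $c(N)\geq 3$.

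Otherwise $N$ is $\PSL_n^\epsilon(q)$ with $3\leq n\leq 5$ and $\epsilon=\pm1$, or $\PSp_4(q)$ with $q\geq 4$. The group $\SL_n^\epsilon(q)$ has cyclic maximal tori $T,T'$ of orders $(q^n-\epsilon^n)/(q-\epsilon)$ and $q^{n-1}-\epsilon^{n-1}$. The group $\Sp_4(q)$ has such tori of orders $q^2+1$ and $q^2-1$. Their generators have distinct eigenvalues, so the images of $T$ and $T'$ in $N$ are maximal cyclic subgroups. Together with those containing $u$ and $v$, this gives four maximal cyclic subgroups of different orders. The ones arising from $T'$ and $v$ have order greater than $5$, and the other two have coprime orders. Again $c(N)\geq 3$.

Finally let $N=S_1\times\dots\times S_k$ with $k\geq 2$. In each factor choose generators $a_i,b_i$ of two inequivalent subgroups counted by $c(S_i)$, making the same choice in isomorphic factors. Then $(a_1,\ldots,a_k)$, $(b_1,\ldots,b_k)$ and $(a_1,b_2,\ldots,b_k)$ generate three inequivalent subgroups counted by $c(N)$.
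\end{proof}

\section{Proof of Main Theorem}

We begin with the lower bounds. Each system below is given by two generators, the third member being the inverse of their product. The genus is computed from \eqref{RH}.

\begin{proposition}\label{prop:ex}
Each of the values in Theorem \ref{main} is the order of a purely non-free action in genus $g$.
\end{proposition}
\begin{proof}
For even $g$ we use the example of \cite[\S4.1]{BGH}, namely $G=\gen{x,z\mid x^2=z^{4g}=1,\ xzx=z^{2g-1}}$. The element $y=xz^{-1}$ has order $4$. As $\gcd(2g-2,4g)=2$, the conjugacy classes of $x$ and $y$ are $x\gen{z^2}$ and $y\gen{z^2}$. This gives a full system of type $(2,4,4g)$ and genus $g$, with $|G|=8g$.

(a) Put $k=2d+1$ and $n=g/d$, which are odd and coprime. In $D_n\times C_k$, a reflection of $D_n$ and a generator of $C_n\times C_k$ give a full system of type $(2,2k,kn)$. Its genus is $n(k-1)/2=g$, and $2kn=4g+2g/d$.

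(b) Put $n=2g+1$. In a Frobenius group $C_n\rtimes C_3$, generators of the kernel and of a complement give a full system of type $(3,3,n)$ and genus $g$.

(c) In $\AGL_1(q)$, a nontrivial translation and an element of order $q-1$ give a full system of type $(2,q-1,q-1)$ and genus $(q-1)(q-4)/4$.

(d) Here $q\geq 8$. In $\SL_2(q)$, let $y={\rm diag}(\lambda,\lambda^{-1})$ have order $q-1$, and let $x=\left(\begin{smallmatrix}a&1+a\\1+a&a\end{smallmatrix}\right)$. Choose $a$ so that ${\rm tr}(xy)=a(\lambda+\lambda^{-1})$ is the trace of an element of order $q+1$. Then $a\neq 1$, so $x$ is an involution. By Dickson's list of subgroups \cite[II.8.27]{Hup}, $x$ and $y$ generate $\SL_2(q)$. The system is full, of type $(2,q-1,q+1)$ and genus $(q^2-1)(q-4)/4$.
\end{proof}

We turn to the upper bound, and first dispose of four branch points.

\begin{proposition}\label{prop:four}
If $G$ has a full system of type $(2,2,2,n)$ with $n\geq 3$, or $(2,2,3,m)$ with $3\leq m\leq 5$, then $|G|\leq 4g+2$.
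\end{proposition}
\begin{proof}
Consider type $(2,2,2,n)$, and let $z$ be the member of order $n$. If $G$ were nonsolvable, the socle $N$ of its quotient by the solvable radical would have $c(N)\leq 1$ for $m=2$, contrary to Lemma \ref{lem:simple}. So $G$ is solvable, and $G/G'$ is a nontrivial elementary abelian $2$-group.

If $z$ lies in no subgroup of index $2$, then $|G/G'|=2$. Hence $G$ has a quotient $D_p$, with $p$ an odd prime, in which no member has order $p$. This contradicts fullness. So $z$ lies in a subgroup $M$ of index $2$. All elements outside $M$ are involutions, so they invert $M$. Thus $M$ is abelian and $\gen z$ is normal. If $w\in M\setminus\gen z$, then both $w$ and $wz$ are involutions, contradicting $n\geq 3$. Hence $|G|=2n=4g$.

For type $(2,2,3,m)$, formula \eqref{RH} shows that it suffices to prove $|G|\leq 18$, $36$, $90$ for $m=3,4,5$, respectively.

If $m=3$ or $5$, then all nontrivial elements have prime order. By \cite{CDLS}, such a group is a $p$-group, or $A_5$, or a Frobenius group with kernel a $p$-group and complement of prime order. For $m=5$ this gives $G\cong A_5$. For $m=3$ the kernel is elementary abelian, and its lines form at most two orbits. Hence $G$ is $S_3$ or $A_4$.

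Let $m=4$, and suppose $|G|=2^a3^b>36$. There are no elements of order $6$, and all subgroups of order $3$ are conjugate. Their normalizers therefore have order $3^b$ or $2\cdot3^b$, so there are $2^{a+1}$ or $2^a$ elements of order $3$. If $b=1$, the first possibility gives a quotient $C_3$ by Burnside's transfer theorem, although $G$ is generated by $2$-elements. So at most a third of the elements have order $3$, and more than $5/8$ of them are nontrivial $2$-elements.

These lie in at most five conjugacy classes, so one of them has a centralizer of order at most $4$. As Sylow $2$-subgroups have exponent $4$, Lemma \ref{lem:2grp} gives $a\leq 3$, and hence $b\geq 2$. By Frobenius' theorem, $3^b$ divides $1+2^{a+1}$ or $1+2^a$. This forces $|G|=72$, with a normal Sylow $3$-subgroup. A Sylow $2$-subgroup acts on it semiregularly, so $G$ has a quotient $Q_8$. But $Q_8$ has three classes of cyclic subgroups of order $4$, and only one member has order $4$.
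\end{proof}

From now on $G$ carries an admissible system, whose members we denote by $x,y,z$ in any convenient order.

\begin{proposition}\label{prop:nonsolv}
If $G$ is nonsolvable, then either $G\cong\SL_2(q)$ with $q$ even and the type is $(2,q-1,q+1)$, or $(g,|G|)$ is one of $(24,120)$, $(24,168)$, $(160,720)$, $(30,120)$.
\end{proposition}
\begin{proof}
Let $H$ be the quotient of $G$ by its solvable radical, and $S$ the socle of $H$. One member has order at most $5$, so Lemma \ref{lem:simple} gives $S\cong\PSL_2(q)$. The three orders of maximal cyclic subgroups of $S$ are pairwise coprime, so these subgroups come from three different members. By \eqref{star}, we may assume that $q$ is even or $q\in\{7,9\}$.

For even $q\geq 8$, the cyclic subgroups of order $q\pm1$ are self-centralizing in $\Aut(S)$, so $H=S$. The groups $A_6$, $S_6$ and $M_{10}$ have at least four classes of maximal cyclic subgroups. The groups $\PGL_2(7)$ and $\Aut(A_6)$ have maximal element orders $6,7,8$ and $6,8,10$, which violate \eqref{star}. So $H$, and the orders of $x,y,z$ in $H$, are among
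\[
\SL_2(q):(2,q-1,q+1),\quad S_5:(4,6,5),\quad \PSL_2(7):(4,3,7),\quad \PGL_2(9):(8,3,10),
\]
with $q$ even in the first case. If $G=H$ we are done by \eqref{RH}.

Otherwise consider a layer $U$ below $H$. Let $t$ be the involution in $\gen{\bar x}$, and let $y_0,z_0$ generate $\gen{\bar y}\cap S$ and $\gen{\bar z}\cap S$. The elements $t,y_0,z_0$ are conjugate to powers only of $\bar x,\bar y,\bar z$, respectively.

Suppose $\ell$ is odd. Since $S$ contains a four-group and its involutions are conjugate, $t$ fixes a vector. So $x$ meets $U$ by Lemma \ref{lem:layer}(2), and $|x|\geq 6$. By \eqref{star} we have $q\in\{4,7,9\}$, and $y$ does not meet $U$. Now $y_0$ has order $3$ and lies in a subgroup $A_4$ of $S$. Lemma \ref{lem:layer}(4),(2) shows that the four-group in $A_4$ acts trivially on $U$, and hence so does $S$. Lemma \ref{lem:layer}(2) then gives $\ell=3$, and shows that $z$ meets $U$. By \eqref{star} we have $H=A_5$, so $G\cong A_5\times C_3$ and $|y|=3$. The three elements over $y_0$ are then conjugate to generators of $\gen y$. This is impossible, as exactly one of them lies in $G'$.

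Suppose $\ell=2$. The elements over $t$ are conjugate to powers of the $2$-element $x$, so they all have the same order. By Lemma \ref{lem:layer}(3), $U$ is not free over $\gen t$. By Lemma \ref{lem:layer}(4), every element of odd order in $S$ that is inverted by an involution of $S$ fixes a vector. Hence $y$ meets $U$, and so does $z$ unless $q=7$.

If $x$ does not meet $U$, then the elements over $t$ are involutions. In this case $S$ centralizes $U$, and $z$ meets $U$ also for $q=7$. The orders are therefore at least $(4,12,10)$ for $S_5$, at least $(8,6,7)$ or $(4,6,14)$ for $\PSL_2(7)$, and at least $(8,6,20)$ for $\PGL_2(9)$. All of these violate \eqref{star}, so $H=\SL_2(q)$.

If $|x|=2$, then $U$ is central of order $2$ and Sylow $2$-subgroups have exponent $2$. By Gasch\"utz's theorem $G\cong S\times C_2$, and the two elements over $t$ cannot both be conjugate to $x$. So $|x|=4$, and \eqref{star} forces $q=4$ and type $(4,6,10)$. An element of order $5$ fixes no vector in a nontrivial irreducible $\mathbb F_2A_5$-module, so $|U|=2$. A further layer would at least double the order of a member, violating \eqref{star}. Hence $|G|=120$ and $g=30$.
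\end{proof}

\begin{proposition}\label{prop:noncyclic}
If $G$ is solvable, $G/G'$ is not cyclic and $g\geq 2$, then $g$ is even and $|G|\leq 8g$.
\end{proposition}
\begin{proof}
The group $G$ has a quotient $G/N\cong C_p^2$. It is a union of three cyclic subgroups, so $p=2$ and the members lie in the three nontrivial cosets of $N$.

Let $h\notin N$ be a $2$-element. By fullness, the $2$-elements of $hN$ are exactly the generators of the conjugates of $\gen h$. Their number is $|G:N_G(\gen h)|\cdot|h|/2$. By Frobenius' theorem, applied to $\gen hN$ and to $N$, this number is divisible by the $2$-part of $|N|$. Hence
\begin{equation}\label{norm}
|N_G(\gen h):\gen h|\not\equiv 0\pmod 4 .
\end{equation}
The same holds in every quotient of $G$ by a normal subgroup contained in $N$.

Put $Q=G/O^2(G)$. Applying \eqref{norm} to a basis of $Q/Q'$ gives $|Q/Q'|=4$. So $Q$ is a four-group or one of the groups in Lemma \ref{lem:2grp}.

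We claim that $O^2(G)$ has odd order. Otherwise, after passing to a quotient, $O^2(G)=U\rtimes R$, where $U$ is a layer with $\ell=2$ and $|R|$ is odd. Since $O^2(G)$ has no quotient of order $2$, we have $C_U(R)=1$. By the Frattini argument $G=U\rtimes N_G(R)$. Let $P_0$ be a Sylow $2$-subgroup of $N_G(R)$, and let $h\in P_0\setminus N$. As $P_0$ is not cyclic, $N_{P_0}(\gen h)>\gen h$. Also $C_U(h)\neq 1$. So $\gen h$ has index at least $4$ in $C_U(h)N_{P_0}(\gen h)$, contradicting \eqref{norm}.

Thus a Sylow $2$-subgroup $P$ of $G$ is isomorphic to $Q$. In each of the possible groups $P$, one or three of the nontrivial cosets of $P\cap N$ consist of elements of order $|P|/2$, and the others consist of elements of smaller order. So $\sum_i|G|/m_i\equiv2\pmod 4$, and $g$ is even by \eqref{RH}.

If no member is an involution, then all $m_i\geq 4$ and $|G|\leq 8g-8$. Suppose $|x|=2$. Then $xN$ consists of involutions, so $x$ inverts $N$. Hence $\gen{y^2}$ and $\gen{z^2}$ are normal in $G$, and $N$ is their union. So we may assume $N=\gen{z^2}$, and then $|G|=2|z|$. Now $y^2$ commutes with $y$ and $z$, and is inverted by $x$, so $y^4=1$. Since $g\geq 2$, we get $|y|=4$ and $|G|=8g$.
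\end{proof}

It remains to treat nonabelian solvable groups $G$ for which $A=G/G'$ is cyclic. We assume this in the next three statements, and put $B=G'/G''$ and $H=G/G''$. Given a labelling of the members, let $A_0$ be the subgroup of $A$ generated by the image of $z$, and put $k=|A_0|$ and $b=|A:A_0|$.

\begin{lemma}\label{lem:meta}
The members can be labelled so that the following hold. We have $H=B\rtimes A$ with $\gcd(|A|,|B|)=1$. The group $A_0$ centralizes $B$, and $A/A_0$ acts semiregularly on $B\setminus\{1\}$. In $H$, the members $x$ and $y$ are conjugate into $A$, with $|y|=bk$, while $|z|=k\exp(B)$. Moreover, with orders taken in $H$, one of the following holds:
\begin{itemize}
\item[(I)] $b=2$ and $B\cong C_n$, and either $k$ is odd and $|x|=2$, or $k=2$ and $|x|=4$;
\item[(II)] $b=3$ and $|x|=3$, and either $B\cong C_n$ and $k\leq 2$, or $B\cong C_2^2\times C_n$ and $k=1$;
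\item[(III)] $b=4$, $k=1$ and $B\cong C_n$;
\item[(IV)] $k=1$, and either $B\cong C_2^f$ and $b=2^f-1\geq 7$, or $B\cong C_3^2$ and $b=8$.
\end{itemize}
Every prime divisor of $n$ is congruent to $1$ modulo $b$.
\end{lemma}
\begin{proof}
We may assume $G=H$. As $A$ is cyclic, $[B,A]=B$, and hence $C_B(A)=1$. The $A$-module $B$ is generated by the commutator of two members. This commutator is conjugate to a power of a member, which we call $z$. Then $z$ centralizes a generator of the module, and hence all of $B$.

Each of $x,y$ generates $A$ modulo $A_0$, so $C_B(x)=C_B(y)=1$. By fullness one of them, say $y$, generates $A$. Then $H=B\rtimes\gen y$, and $x$ is conjugate into $\gen y$. Consequently, every element that is not conjugate into $\gen y$ is conjugate into $\gen z$. In particular, $A$ is transitive on the cyclic subgroups of $B$ of any given order.

Suppose a prime $p$ divides both $|A|$ and $|B|$. Pass to a quotient in which $B$ is a simple module of exponent $p$. The Sylow $p$-subgroup $\gen c$ of $\gen y$ is then central. For $1\neq v\in B$, neither $v$ nor $cv$ is conjugate into $\gen y$, so $\gen z$ contains conjugates of both. But such conjugates generate a noncyclic group. Hence $\gcd(|A|,|B|)=1$, and $|z|=k\exp(B)$. If $c\in\gen y$ centralizes $1\neq v\in B$, then $v\in\gen{cv}$. So $cv$ is conjugate into $\gen z$, and $c\in A_0$. This proves semiregularity.

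If a Sylow $p$-subgroup of $B$ is cyclic and nontrivial, then $p\equiv1\pmod b$. Since $b$ divides $|x|$ and $|y|$, inequality \eqref{star} then gives $b\leq 4$.

Suppose instead that it is noncyclic. The number of its cyclic subgroups of order $p^2$ is divisible by $p$, so it is zero by transitivity. The Sylow subgroup is thus a field $\mathbb F_{p^f}$ with $f\geq 2$, and $A/A_0$ is a subgroup of $\mathbb F_{p^f}^\times$ that is transitive on lines. For $p=2$ this gives $b=2^f-1$. For odd $p$ it gives $b\geq 2(p+1)$ if $f=2$, and $b\geq 13$ if $f\geq 3$, so \eqref{star} forces $p^f=9$ and $b=8$. If $b\geq 7$, then $|z|\leq 4$ by \eqref{star}, which gives (IV).

It remains to restrict $k$ when $b\leq 4$. For $b=2$, the equality $|x|=2$ forces $k$ to be odd, while $|x|\geq 4$ and $k\geq 3$ give orders at least $(4,6,12)$. For $b=3$, the cases $k=3$, $k=4$ and $k\geq 5$ give orders at least $(9,9,6)$, $(3,12,28)$ and $(3,15,10)$, while $k=2$ and $|x|=6$ give at least $(6,6,14)$. For $b=4$, the case $k\geq 2$ gives at least $(4,8,10)$. All of these violate \eqref{star}.
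\end{proof}

\begin{proposition}\label{prop:nilp}
If $G'$ is nilpotent, then $G$ and its system appear in the following table, where $n$ is odd and $q\geq 8$ is a power of $2$.
\[
\begin{array}{l|l|l|l|l}
\text{case}&G&(|x|,|y|,|z|)&g&|G|\\ \hline
{\rm (I)}&D_n\times C_k&(2,2k,kn)&n(k-1)/2&4g+2n\\
&C_n\rtimes C_4&(4,4,2n)&n&4g\\ \hline
{\rm (II)}&C_n\rtimes C_3&(3,3,n)&(n-1)/2&6g+3\\
&C_n\rtimes C_6&(3,6,2n)&(3n-1)/2&4g+2\\
&(C_2^2\times C_n)\rtimes C_3&(3,3,2n)&2n-2&6g+12\\
&(Q_8\times C_n)\rtimes C_3&(3,6,4n)&6n-2&4g+8\\
&Q_8\rtimes C_3&(6,6,4)&6&24\\ \hline
{\rm (III)}&C_n\rtimes C_4&(4,4,n)&n-1&4g+4\\ \hline
{\rm (IV)}&\AGL_1(q)&(q-1,q-1,2)&(q-1)(q-4)/4&q(q-1)\\
&C_3^2\rtimes C_8&(8,8,3)&16&72\\
&\text{of order }448&(7,7,4)&105&448
\end{array}
\]
\end{proposition}
\begin{proof}
If $G''=1$, the entries follow from Lemma \ref{lem:meta} and \eqref{RH}. Suppose $G''\neq 1$. A $p$-group with cyclic abelianization is cyclic, so $B$ is noncyclic.

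In case (II), the Sylow $2$-subgroup of $G'$ is $Q_8$ by Lemma \ref{lem:2grp}, and $|z|=4n$. There are elements of order $6$ outside $G'$, so we may assume $|y|=6$. If also $|x|=6$, then $n=1$ by \eqref{star}.

In case (IV), take a layer $U$ below $H$. It is central in $G'$. If $B\cong C_3^2$, then $|U|=3$ and $x^2$ centralizes $U$. By Lemma \ref{lem:layer}(2), $x$ or $y$ has order $24$, violating \eqref{star}.

If $B\cong C_2^f$, then the nonabelian $2$-group $G'$ has an element of order $4$, which must be conjugate to $z$. By \eqref{star} we have $f=3$ and $|x|=|y|=7$. So $x$ fixes no vector of $U$, and $|U|=8$. Doubling the order of any member violates \eqref{star}, so there is no further layer.
\end{proof}

\begin{proposition}\label{prop:nonnilp}
If $G'$ is not nilpotent and $g\geq 2$, then $(g,|G|)$ is one of $(6,48)$, $(12,48)$, $(31,168)$, $(297,1344)$, $(2593,10752)$.
\end{proposition}
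\begin{proof}
Choose a layer $U\leq G''$ such that $N=G'/U$ is nilpotent and acts nontrivially on $U$. Then $\bar G$ is one of the groups in Proposition \ref{prop:nilp}. It is not the last one, below which there is no layer.

{\it Step 1: $N$ is cyclic, and its nontrivial elements fix no vector.}
In case (IV), $U$ is free over $\gen{\bar x}$, so $x$ or $y$ meets $U$. Since $B$ is noncyclic, one of its nontrivial elements fixes a vector, so $z$ meets $U$ too. The orders are then at least $(7,21,6)$ or $(8,16,6)$, violating \eqref{star}.

Thus $N=P\times C_n$, where $P=1$, or we are in case (II) and $P$ is $C_2^2$ or $Q_8$. Suppose the centre of $P=Q_8$ acts nontrivially, hence as $-1$. Its generator is a power of both $\bar y$ and $\bar z$, so only $x$ can meet $U$. Then $|\bar x|=3$, and \eqref{star} forces $n=1$ and $\ell=3$. So $U$ is the natural module of $\SL_2(3)$, and the extension splits, with the centralizer of an involution as a complement. But $C_3^2\rtimes\SL_2(3)$ has no element of order $9$. Hence $P'$ acts trivially.

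If $C_n$ acts trivially as well, then $\ell$ is odd and $U$ is the $3$-dimensional monomial module of $A_4$. The vector $(1,1,0)$ has trivial stabilizer in $A_4$, whereas every member acts nontrivially. This contradicts Lemma \ref{lem:layer}(1).

So $C_n$ acts nontrivially, and therefore $z$ fixes no vector. All conjugates of $\gen z$ lying over $\gen{\bar z}$ are then conjugate under $U$. Let $h$ be any nontrivial element of $N$ if $P=1$, and a generator of $\gen{\bar z}\cap P$ otherwise. Among the conjugates of $\gen{\bar x},\gen{\bar y},\gen{\bar z}$, only $\gen{\bar z}$ contains $h$. Hence all elements over $h$ are conjugate under $U$, which means that $h$ fixes no vector. If $P\neq1$, however, then $h$ does fix a vector, since $P$ acts through a four-group whose involutions are conjugate. This completes Step 1.

We now have $N=C_n$ with $n$ dividing $|U|-1$, and $G=U\rtimes H$ by the Frattini argument. Every vector is fixed by a conjugate of $x$ or $y$.

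{\it Step 2: Case {\rm(III)} does not occur.}
Here $U$ is free over $\gen{\bar x}\cong C_4$, so it has at least $15$ lines. By Lemma \ref{lem:layer}(1) it has at most $2n$ lines. But some member has order at least $8$, so $n=5$ by \eqref{star}, a contradiction.

{\it Step 3: Case {\rm(II)}.}
If $k=2$, the orders are at least $(6,6,14)$ or $(3,12,14)$, violating \eqref{star}. So $k=1$. Replace $y$ by a conjugate lying over $\gen{\bar x}$. As $U$ is free over $\gen{\bar x}$, the cubes of the elements of $xU$ run through $C_U(x)$. Since $\gen{\bar x}$ is self-normalizing in $H$, conjugate elements of $xU$ have the same cube.

It follows that $C_U(x)=\gen{x^3}\cup\gen{y^3}$. So $C_U(x)$ is a line and $|U|=\ell^3$. Each line is centralized by one of the $n$ conjugates of $\gen{\bar x}$, so $n\geq\ell^2+\ell+1$. By \eqref{star} we get $\ell\leq 3$. If $\ell=3$, then all powers of a given member that lie in $xU$ have the same cube. Only two cubes would occur, rather than three. Hence $\ell=2$ and $n=7$. By \eqref{star} we may label the members so that the orders are $(3,6,7)$.

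Now suppose inductively that $\bar G=Q\rtimes(C_7\rtimes C_3)$, where $|Q|=8^j$ with $j\geq 1$, that $C_Q(\bar z)=1$, and that the orders are $(3,3\cdot2^j,7)$. Let $U$ be a layer below $\bar G$. By \eqref{star}, $x$ does not meet $U$, and exactly one of $y,z$ does.

If $z$ meets $U$, then $j=1$ by \eqref{star}. The $7|U|$ elements over $Q\setminus\{1\}$ are then conjugate to the involution $y^3$. This forces the preimage of $Q$ to be elementary abelian, so $y^3$ has at most $7$ conjugates, a contradiction.

So $y$ meets $U$. Then $\ell\leq 5$ by \eqref{star}, and $z$ fixes no vector. The group $Q$ acts trivially on $U$. For $\ell=2$ this is clear, and for odd $\ell$ it follows from Lemma \ref{lem:layer}(4) applied to $Q\rtimes\gen{\bar z}$. All lines are conjugate to $\gen y\cap U$, whose stabilizer has index dividing $7$. If there were only one line, then $z\in G'$ would centralize it. So there are $7$ lines, and $|U|=8$, which completes the induction.

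Thus $|G|=21\cdot 8^j$ and the type is $(3,3\cdot 2^j,7)$, where $j\leq 3$ by \eqref{star}. This gives the last three pairs in the statement.

{\it Step 4: Case {\rm(I)} leads to $S_4$.}
Let $s$ generate the Sylow $2$-subgroup of $A$. Every vector is fixed by a conjugate of $s$. So the central element $s^2$ acts trivially, and $C_n\gen s$ acts as $D_n$. By Lemma \ref{lem:layer}(4), $|C_U(s)|=|U|^{1/2}$. The $n$ conjugates of $C_U(s)$ cover $U$, and intersect pairwise trivially by Step 1. Hence $n=|U|^{1/2}+1$. As $n$ is odd, $\ell=2$.

If $k=2$, then all elements over $s^{\pm1}$ have order $4$, so no member meets $U$. Hence $k$ is odd, and the coset $sU$ contains elements of both orders $2$ and $4$.

Suppose $k>1$. Then \eqref{star} forces $|x|=2$, so $y$ meets $U$. Thus $A_0$ fixes a vector, and so it is central in $G$. A generator of the complement $A$ has order $2k$, and can only be conjugate to a power of $y$. But the powers of $y$ that generate $G/G'$ have order $4k$.

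So $k=1$, and we may assume $|x|=2$ and $|y|=4$. All nonzero vectors are conjugate to $y^2$, which has at most $n$ conjugates. Hence $|U|=4$ and $n=3$. So $G$ has a quotient $S_4$, in which $x,y,z$ are a transposition, a $4$-cycle and a $3$-cycle.

{\it Step 5: Layers below $S_4$.}
Since $H=S_3$, all further layers lie in $G''$. Let $U$ be a layer below $S_4$ with $\ell=2$. It is trivial or is the $2$-dimensional module of $S_3$. The latter is free over $\gen{\bar x}$, so $xU$ would contain elements of orders $2$ and $4$, although they are all conjugate to odd powers of $x$. Hence $|U|=2$. Since $G''=[G'',z]$, we get $G''\cong Q_8$ and $|G|=48$. Then $|y|=8$, $|z|=6$ by fullness, and $|x|\in\{2,4\}$.

This also shows that $G''$ has abelianization of order $4$ whenever it is a $2$-group. By Lemma \ref{lem:2grp}, there is no layer with $\ell=2$ below a group of order $48$ as above.

Finally let $\bar G$ be $S_4$ or one of these groups of order $48$, and let $U$ be a layer below it with $\ell$ odd. If $|x|=2$, then $xU$ consists of involutions, so $x$ inverts $U$. The conjugates of $\bar x$ generate $\bar G$, so $y$ inverts $U$ too. But then $\bar y^2$ centralizes $U$, and $y$ meets $U$ by Lemma \ref{lem:layer}(2), a contradiction. So $|x|\geq 4$, and \eqref{star} excludes $|\bar G|=48$.

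Thus $\bar G=S_4$ and $|x|\geq 6$. The double transposition $\bar y^2$ fixes a vector, so $|y|\geq 12$. By \eqref{star}, $z$ does not meet $U$. By Lemma \ref{lem:layer}(4),(2), the four-group acts trivially, so $G''=C_2^2\times U$. Let $t$ be the involution over $\bar y^2$. For each $u\in U$ the element $tu$ is conjugate to a power of $y$. So $u$ is fixed by a $4$-cycle with square $\bar y^2$, that is, by $\bar y$. Hence $U$ is central and lies in $G'$. This is impossible, as the Schur multiplier of $S_4$ has order $2$.

The system for $S_4$ has genus $0$, and the types $(2,8,6)$ and $(4,8,6)$ give the first two pairs in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are given by Proposition \ref{prop:ex}. Conversely, let $G$ act purely non-freely in genus $g\geq 2$. All the claimed values of $\mu(g)$ are at least $4g+2$, so we may assume $|G|>4g+2$. By Proposition \ref{prop:four}, the action is given by an admissible system. By Wiman's bound \cite{Wim}, a cyclic group of automorphisms has order at most $4g+2$, so $G$ is not cyclic. Hence one of Propositions \ref{prop:nonsolv}, \ref{prop:noncyclic}, \ref{prop:nilp} and \ref{prop:nonnilp} applies.

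Suppose $g$ is even. Every entry of even genus in these propositions has $|G|\leq 8g$. For $(C_2^2\times C_n)\rtimes C_3$ this holds because $n\geq 7$, so that $g\geq 12$.

Suppose $g$ is odd. The groups $C_n\rtimes C_3$, $\AGL_1(q)$ and $\SL_2(q)$ give the values (b), (c) and (d). For $D_n\times C_k$, the number $d'=(k-1)/2$ divides $g$ and satisfies $\gcd(2d'+1,g)=1$. So $|G|=4g+2g/d'$ is at most the value (a). The only other possibilities for $(g,|G|)$ are
\[
(31,168),\quad(105,448),\quad(297,1344),\quad(2593,10752).
\]
In these genera $d=1,5,3,1$, and the values (a) are $186$, $462$, $1386$ and $15558$, respectively. Each exceeds $|G|$.
\end{proof}

\begin{rem}\label{rem}
It is stated in \cite{BGH} that $\mu(g)<8g$ for odd $g$. This fails for exactly two genera, namely $\mu(7)=56$ and $\mu(63)=504$, attained by $\AGL_1(8)$ and $\SL_2(8)$.

That paper also proposes that $4$ and $8$ are the only limit points of $\mu(g)/(g+1)$. By Theorem \ref{main}, $\mu(g)\in\{6g,6g+3\}$ for every $g\neq 7$ coprime to $6$, so $6$ is a limit point as well.

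On the other hand, the conjecture of \cite{BGH} is asymptotically correct, in the sense that $\liminf\mu(g)/g=4$. Indeed, if $g$ is odd and divisible by all odd numbers up to $2M+1$, then $d>M$. Item (b) is avoided by requiring, in addition, that $2g+1$ be divisible by a large prime congruent to $2$ modulo $3$. The values (c) and (d) equal $4gq/(q-4)$, and so are $(4+o(1))g$.
\end{rem}

\end{document}
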